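\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{\bf A short proof of sharp stability for conformally invariant extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract:} We give a short proof of the sharp stability inequalities of Yang and Zhang for conformally invariant extension operators and their adjoints, for all admissible parameters. Viewing the extension as a function on hyperbolic space, we show by rearrangement and a Taylor estimate that the deficit is comparable to a deficit in H\"older's inequality. The proof needs no concentration compactness, spectral gap or hypergeometric functions.

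\medskip
\noindent{\bf 2020 MSC:} Primary 26D15; Secondary 47G10, 49J40

\medskip
\noindent{\bf Keywords:} Stability, conformally invariant extensions, rearrangement, duality
}

\tableofcontents

\section{Introduction}

Carleman \cite{Carleman} proved the isoperimetric inequality for minimal discs by bounding $\int_{\B^2}e^{2u}$ in terms of $\int_{\mathbb{S}^1}e^u$ for subharmonic $u$. Its counterpart in dimension $n\ge3$, due to Hang, Wang and Yan \cite{HWY}, is the sharp bound for the harmonic extension from $L^{\frac{2(n-1)}{n-2}}(\Sp)$ to $L^{\frac{2n}{n-2}}(\B^n)$. Up to a constant factor, the harmonic extension and its adjoint are the case $(\alpha,\beta)=(0,1)$ of the operators
\[
Q_{\alpha,\beta}u(\xi)=\int_{\Sp}H(\xi,\eta)u(\eta)\ud V(\eta),\qquad
S_{\alpha,\beta}v(\eta)=\int_{\B^n}H(\xi,\eta)v(\xi)\ud\xi,
\]
where $V$ is surface measure and
\[
H(\xi,\eta)=\Big(\frac{1-|\xi|^2}{2}\Big)^{\beta}|\xi-\eta|^{\alpha-n}.
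\]
We assume throughout that $n\geq3$ and
\begin{equation}\label{index}
\beta\ge0,\qquad 0<\alpha+\beta<n-\beta,\qquad \frac{n-\alpha-2\beta}{2n}+\frac{n-\alpha}{2(n-1)}<1 .
\end{equation}
The conformally invariant exponents and their conjugates are
\[
p=\frac{2(n-1)}{n+\alpha-2},\qquad q=\frac{2n}{n-\alpha-2\beta},\qquad
p'=\frac{2(n-1)}{n-\alpha},\qquad q'=\frac{2n}{n+\alpha+2\beta}.
\]
Condition \eqref{index} gives $0<1/q<1/p'$ and $1/q+1/p'<1$. We use it only in the form
\begin{equation}\label{range}
1<p<\infty,\qquad \max\{p,p'\}<q<\infty .
\end{equation}
In particular $q>2$ and $q'<\min\{p,2\}$. A conformal transformation $\Psi$ of $\B^n$, with conformal factor $|\Psi'|=|\det\mathrm{d}\Psi|^{1/n}$, acts isometrically on $L^p(\Sp)$ and on $L^{q'}(\B^n)$ by
\[
u_\Psi=|\Psi'|^{\frac{n-1}{p}}\,u\circ\Psi,\qquad v_\Psi=|\Psi'|^{\frac{n}{q'}}\,v\circ\Psi .
\]
Set
\[
d_{\alpha,\beta}=Q_{\alpha,\beta}1,\qquad
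c_{\alpha,\beta}=|\Sp|^{-\frac1p}\|d_{\alpha,\beta}\|_{L^q(\B^n)},\qquad
\tilde{\mathbf 1}=|\B^n|^{\frac1{q'}}\bigg(\frac{d_{\alpha,\beta}}{\|d_{\alpha,\beta}\|_{L^q(\B^n)}}\bigg)^{q-1}.
\]
Sharp inequalities for subfamilies were found by Chen \cite{Chen}, Dou and Zhu \cite{DZ}, and Dou, Guo and Zhu \cite{DGZ}. The general result is the following.

\begin{thmA}[Gluck \cite{Gluck}]
The operators $Q_{\alpha,\beta}:L^p(\Sp)\to L^q(\B^n)$ and $S_{\alpha,\beta}:L^{q'}(\B^n)\to L^{p'}(\Sp)$ have norm $c_{\alpha,\beta}$. Their extremals are the multiples of $1_\Psi$ and of $\tilde{\mathbf 1}_\Psi$, respectively.
\end{thmA}

The stability problem asks how the deficit in such an inequality controls the distance to the extremals. For the Sobolev inequality it was solved by Bianchi and Egnell \cite{BE}. For the $p$-Sobolev inequality, Figalli and Zhang \cite{FZ} showed that the right power of the distance is $\max\{p,2\}$. Frank, Peteranderl and Read \cite{FPR} found the same behavior for $Q_{0,1}$ and $S_{0,1}$, and Yang and Zhang \cite{YZ} then treated the whole range \eqref{index}. Our purpose is to give a simpler proof of their two theorems. Below, all functions are real valued, and the infima run over $\lambda\in\R$ and all conformal transformations $\Psi$ of $\B^n$.

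\begin{thm}[{\cite[Theorem 1.1]{YZ}}]\label{Thm1}
Let $n\ge3$ and assume \eqref{index}. There is $c_0=c_0(n,\alpha,\beta)>0$ such that every nonzero $u\in L^p(\Sp)$ satisfies the following.
\begin{itemize}
\item[(1)] If $\alpha\le1$, that is $p\ge2$, then
\begin{multline*}
c_{\alpha,\beta}^p-\frac{\|Q_{\alpha,\beta}u\|^p_{L^q(\B^n)}}{\|u\|^p_{L^p(\Sp)}}\\
\ge c_0\inf_{\Psi,\lambda}\Big(\big\|\lambda|\Sp|^{\frac1p}u_\Psi-1\big\|^p_{L^p(\Sp)}+\big\|\lambda|\Sp|^{\frac1p}u_\Psi-1\big\|^2_{L^2(\Sp)}\Big).
\end{multline*}
\item[(2)] If $1<\alpha<n$, that is $1<p<2$, then
\[
c_{\alpha,\beta}^p-\frac{\|Q_{\alpha,\beta}u\|^p_{L^q(\B^n)}}{\|u\|^p_{L^p(\Sp)}}
\ge c_0\inf_{\Psi,\lambda}\big\|\lambda|\Sp|^{\frac1p}u_\Psi-1\big\|^2_{L^p(\Sp)}.
\]
\end{itemize}
\end{thm}

The proof in \cite{YZ}, which is the only one we know of, follows the scheme of \cite{BE,FZ,FPR}. It combines concentration compactness, a weighted spectral gap and a compactness theorem based on hypergeometric estimates, and a nonlinear version of the spectral gap. The ranges $p\ge2$ and $p<2$ need separate arguments there.

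We replace all of these steps. After removing a weight, $Q_{\alpha,\beta}u$ becomes a Poisson transform $Pu$ on hyperbolic space. If $u$ has norm one, then $\delta=1-\sup|Pu|$ is a deficit in H\"older's inequality, so it controls the distances in Theorem \ref{Thm1}. Two facts show that the deficit of $Q_{\alpha,\beta}$ is at least a multiple of $\delta$.
\begin{itemize}
\item[(1)] The constant function maximizes $\int(|Pu|-t)_+$ for every level $t>0$. We may therefore discard all levels except those close to $1$.
\item[(2)] The levels above $1-h$ involve only a ball of radius about $\sqrt h$ around the maximum point of $|Pu|$. On that ball, Taylor's formula gives a gain of order $h\delta$ against a loss of order $h^2\delta$ per unit volume.
\end{itemize}

This plan comes from work on the Wehrl entropy. Nicola, Riccardi and Tilli \cite{NRT} observed there that stability follows from a sharp inequality for all convex functions together with an estimate near the maximum; see also \cite{NRT2}. Measuring distance by one minus the maximum, and expanding at the maximum point, go back to G\'omez, Guerra, Ramos and Tilli \cite{GGRT} and to Frank, Nicola and Tilli \cite{FNT}. We carry the plan over to $L^p$, and we use a pointwise quadratic inequality in place of the estimates for the measure of level sets in \cite{GGRT,FNT,NRT}. The proof of (1) is a variant of the competing symmetries argument of Carlen and Loss \cite{CL}, with an auxiliary maximization in the manner of Baernstein and Taylor \cite{BT}. Riesz rearrangement was already applied to extension operators in \cite{HWY,DZ}.

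The second theorem concerns the adjoint.

\begin{thm}[{\cite[Theorem 1.2]{YZ}}]\label{Thm2}
Let $n\ge3$ and assume \eqref{index}. There is $c_0=c_0(n,\alpha,\beta)>0$ such that every nonzero $v\in L^{q'}(\B^n)$ satisfies
\[
c_{\alpha,\beta}^{q'}-\frac{\|S_{\alpha,\beta}v\|^{q'}_{L^{p'}(\Sp)}}{\|v\|^{q'}_{L^{q'}(\B^n)}}
\ge c_0\inf_{\Psi,\lambda}\big\|\lambda|\Sp|^{\frac1{q'}}v_\Psi-\tilde{\mathbf 1}\big\|^2_{L^{q'}(\B^n)}.
\]
\end{thm}

Both \cite{FPR} and \cite{YZ} carry out a second local analysis for the adjoint, since Carlen's abstract duality theory \cite{Carlen} does not appear to give the exponent $2$. We show that a duality argument in the spirit of \cite{Carlen} does suffice, once the positivity and rotation invariance of the kernel are used. A qualitative transfer of this kind appears in \cite[Proposition 3.1]{FPR}.

\begin{rem}
Apart from basic analysis and the standard identities for M\"obius maps, we use only two classical rearrangement inequalities, stated in Subsection \ref{Sec2.2}. Theorem A is not assumed.
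\end{rem}

\noindent\textbf{Notation}: We put $N=n-1$ and $a_+=\max\{a,0\}$, and $\mu=V/|\Sp|$ is the uniform probability measure on $\Sp$. The relation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $n$ and the exponents, and $A\simeq B$ means $A\lesssim B\lesssim A$. The norm $\|\cdot\|_s$ is taken with respect to $\mu$ on the sphere, and with respect to the measure $\tau$ of \eqref{tau} on the ball.

Section \ref{Sec2} proves Theorem \ref{Thm1}. Section \ref{Sec3} derives Theorem \ref{Thm2} and checks that the exponents are optimal. The changes of variables are verified in the appendix.

\section{Stability for the extension operator}\label{Sec2}

\subsection{Reduction to hyperbolic space}\label{Sec2.1}

For $\xi\in\B^n$ and $\eta\in\Sp$ define
\[
J_\xi(\eta)=\Big(\frac{1-|\xi|^2}{|\xi-\eta|^2}\Big)^{N},\qquad
Pu(\xi)=\int_{\Sp}J_\xi^{1/p'}u\ud\mu,\qquad \phi=P1 .
\]
The function $Pu$ is smooth in $\B^n$, and $\phi$ is positive and radial. By the appendix,
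\begin{equation}\label{cov}
\int J_\xi\ud\mu=1,\qquad P(u_\Psi)=(Pu)\circ\Psi .
\end{equation}
H\"older's inequality and $J_0=1$ give
\begin{equation}\label{sup}
\|Pu\|_\infty\le\|u\|_p,\qquad Pu(0)=\int u\ud\mu .
\end{equation}
Since $J_{\rho\theta}(\eta)=J_{\rho\eta}(\theta)$ for $\theta,\eta\in\Sp$, the spherical means of $Pu$ are
\begin{equation}\label{mean}
\int Pu(|\xi|\theta)\ud\mu(\theta)=\phi(\xi)\int u\ud\mu .
\end{equation}

\begin{lem}\label{lem:phi}
We have $\int_{\B^n}\phi^q(1-|\xi|^2)^{-n}\ud\xi<\infty$ and $1-\phi(\xi)\simeq|\xi|^2$ in $\B^n$. For every $u\in L^p(\Sp)$, $Pu(\xi)\to0$ as $|\xi|\to1$.
\end{lem}

\begin{proof}
By \eqref{range} there is $\sigma$ with $1/q<\sigma<\min\{1/p,1/p'\}$. Write $\xi=|\xi|\theta$. Both $1-|\xi|^2$ and $|\theta-\eta|$ are at most $2|\xi-\eta|$, so
\[
J_\xi(\eta)^{1/p'}\lesssim(1-|\xi|^2)^{N\sigma}\,|\theta-\eta|^{-N(\sigma+1/p')}.
\]
As $\sigma+1/p'<1$, integration in $\eta$ gives $\phi\lesssim(1-|\xi|^2)^{N\sigma}$. The first claim follows because $N\sigma q-n>-1$. It also follows that $Pu$ vanishes at the boundary for bounded $u$, and then for all $u\in L^p$ by \eqref{sup} and density.

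With $a=N/p'$ we have $J_\xi^{1/p'}=1+2a\,\xi\cdot\eta-2a|\xi|^2+2a(a+1)(\xi\cdot\eta)^2+O(|\xi|^3)$, and hence
\[
\phi(\xi)=1-\frac{2N^2}{npp'}|\xi|^2+O(|\xi|^3)\qquad\text{as }\xi\to0 .
\]
Moreover $\phi(\xi)<1$ for $\xi\ne0$ by \eqref{cov} and the strict Jensen inequality, and $\phi\to0$ at the boundary. Thus $1-\phi\simeq|\xi|^2$.
\end{proof}

We normalize the hyperbolic volume, which is conformally invariant, by
\begin{equation}\label{tau}
\mathrm{d}\tau=\omega\ud\xi,\qquad\omega=A(1-|\xi|^2)^{-n},\qquad\text{with $A>0$ such that }\|\phi\|_q=1 .
\end{equation}
Since $H=2^{-\beta}(1-|\xi|^2)^{-n/q}J_\xi^{1/p'}$, the operator $Q_{\alpha,\beta}$ is a constant multiple of $\omega^{1/q}P$. Taking $u=1$ identifies the constant:
\begin{equation}\label{QP}
Q_{\alpha,\beta}u=c_{\alpha,\beta}|\Sp|^{\frac1p}\,\omega^{\frac1q}Pu,\qquad
\frac{\|Q_{\alpha,\beta}u\|_{L^q(\B^n)}}{\|u\|_{L^p(\Sp)}}=c_{\alpha,\beta}\frac{\|Pu\|_q}{\|u\|_p}.
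\end{equation}

The distances in both theorems come from the following standard remainder in H\"older's inequality; compare \cite[Theorem 3.1]{CFL}.

\begin{lem}\label{lem:holder}
Let $1<s<\infty$, let $f,g$ lie in the closed unit ball of an $L^s$ space, and put $D=1-\int f|g|^{s-2}g$. Then
\[
D\gtrsim\|f-g\|_s^s+\int|g|^{s-2}(f-g)^2\quad\text{if }s\ge2,\qquad\quad
D\gtrsim\|f-g\|_s^2\quad\text{if }s<2 .
\]
\end{lem}

\begin{proof}
The quotient of $|1+a|^s-1-sa$ by $(1+|a|)^{s-2}a^2$ is continuous and positive for $a\ne0$, and has positive limits at $0$ and $\pm\infty$. So it is bounded below by a positive constant. By homogeneity, with $r=f-g$,
\[
sD\ge\int\big(|f|^s-|g|^s-s|g|^{s-2}g\,r\big)\gtrsim X:=\int_{\{r\neq0\}}(|g|+|r|)^{s-2}r^2 .
\]
This proves the claim for $s\geq 2$. For $s<2$, H\"older's inequality gives $\|r\|_s^2\le X\,\big\||g|+|r|\big\|_s^{2-s}\le3X$.
\end{proof}

For $\|u\|_p=1$ put
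\[
\delta(u)=1-\|Pu\|_\infty\in[0,1].
\]
Call $u$ \emph{centered} if $\|u\|_p=1$ and $Pu(0)=\|Pu\|_\infty$. By Lemma \ref{lem:phi}, $|Pu|$ attains its maximum. So by \eqref{cov}, every $u$ of norm one has a centered image $\pm u_\Psi$, with the same values of $\delta(u)$ and $\|Pu\|_q$. For centered $u$ we have $\delta(u)=1-\int u\ud\mu$, and Lemma \ref{lem:holder} with $f=u$, $g=1$ gives
\begin{equation}\label{dist}
\|u-1\|_p^{\max\{p,2\}}+\|u-1\|_{\min\{p,2\}}^2\lesssim\delta(u).
\end{equation}

\subsection{Comparison with the constant function}\label{Sec2.2}

\subsubsection{Rearrangement}

Let $f^*$ denote the symmetric decreasing rearrangement of a function $f\ge0$ on $\R^N$ whose positive superlevel sets have finite measure. Rearrangement preserves order and $L^p$ norms. We use two facts about such functions.
\begin{itemize}
\item[(R1)] Riesz's inequality \cite[Theorem 3.7]{LL}: $\int g\,(k*f)\le\int g^*\,(k^**f^*)$.
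\item[(R2)] If $g$ is radial and strictly decreasing, then $\int fg\le\int f^*g$. If both sides are finite and equal, then $f=f^*$ almost everywhere \cite[Theorem 3.4]{LL}.
\end{itemize}
Let $I(x)=-e_n+2(x+e_n)/|x+e_n|^2$ be the conformal map from $\R^n_+$ onto $\B^n$. For $y\in\R^N$ and $x_n>0$ put
\[
U(y)=|\Sp|^{-\frac1p}\Big(\frac2{1+|y|^2}\Big)^{\frac Np},\qquad
k_{x_n}(y)=|\Sp|^{-\frac1{p'}}\Big(\frac{2x_n}{x_n^2+|y|^2}\Big)^{\frac N{p'}},
\]
and $\hat w(y)=U(y)\,w(I(y,0))$. By the appendix, $w\mapsto\hat w$ is an isometry of $L^p(\mu)$ onto $L^p(\R^N)$, the pullback of $\tau$ under $I$ is $A(2x_n)^{-n}\ud x$, and
\begin{equation}\label{half}
Pw(I(x',x_n))=(k_{x_n}*\hat w)(x'),\qquad\int w\ud\mu=\int_{\R^N}\hat w\,U^{p-1}\ud y .
\end{equation}

\begin{pro}\label{prop:maj}
If $\|u\|_p\le1$ and $t>0$, then
\[
\int_{\B^n}(|Pu|-t)_+\ud\tau\le\int_{\B^n}(\phi-t)_+\ud\tau .
\]
\end{pro}

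\begin{proof}
By $|Pu|\le P|u|$ and monotone convergence, we may assume $0\le u\le M$ for some constant $M$. For $0\le w\in L^p$ let $\mathcal E(w)=\int(Pw-t)_+\ud\tau$, and define $w^\sharp$ by $\widehat{w^\sharp}=(\hat w)^*$.

We first show that $\mathcal E(w)\le\mathcal E(w^\sharp)$. Fix $x_n$ and write $k=k_{x_n}$, $f=\hat w$. Since $k\in L^{p'}$ and $f\in L^p$, the function $k*f$ vanishes at infinity, so $E=\{k*f>t\}$ is bounded. Let $E^*$ be the ball about $0$ with the same measure. As $k=k^*$, (R1) gives
\[
\int(k*f-t)_+=\int_Ek*f-t|E|\le\int_{E^*}k*f^*-t|E^*|\le\int(k*f^*-t)_+ .
\]
Integrating against $A(2x_n)^{-n}\ud x_n$ and using \eqref{half} proves the claim.

Now consider the set
\[
\mathcal K=\{w\in L^p:\ 0\le w\le M,\ \|w\|_p\le1,\ \mathcal E(w)\ge\mathcal E(u)\},
\]
which contains $u$. If $w_j\in\mathcal K$ and $w_j\rightharpoonup w$ in $L^p$, then $Pw_j\to Pw$ pointwise. Also $(Pw_j-t)_+\le(M\phi-t)_+$, which is bounded and compactly supported in $\B^n$. Hence $\mathcal E(w_j)\to\mathcal E(w)$ and $w\in\mathcal K$. So $\mathcal K$ is weakly sequentially compact, and $\int w\ud\mu$ attains its maximum on $\mathcal K$.

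Let $w$ be any maximizer. From $\hat w\le MU$ we get $(\hat w)^*\le MU$, so $w^\sharp\in\mathcal K$ and $\int w^\sharp\ud\mu\le\int w\ud\mu$. By \eqref{half} and (R2), $\hat w=(\hat w)^*$. Thus $w$ is invariant under the orthogonal maps that fix $e_n$. For each $R\in O(n)$ the function $w\circ R$ is also a maximizer. Therefore $w$ is invariant under every orthogonal map that fixes some unit vector, and in particular under all reflections. These generate $O(n)$, so $w$ is a constant, which is at most $1$. We conclude that $\mathcal E(u)\le\mathcal E(w)\le\mathcal E(1)$.
\end{proof}

For $a,s\ge0$ we have
\begin{equation}\label{layer}
a^q=q(q-1)\int_0^\infty t^{q-2}(a-t)_+\ud t,\qquad(a-s)_+^2=2\int_s^\infty(a-t)_+\ud t .
\end{equation}
The first identity and Proposition \ref{prop:maj} give Gluck's sharp inequality in the form
\begin{equation}\label{sharp}
\|Pu\|_q\le\|u\|_p .
\end{equation}

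\subsubsection{The estimate near the maximum}

\begin{pro}\label{prop:key}
If $\|u\|_p=1$, then $\delta(u)\lesssim1-\|Pu\|_q\le\delta(u)$.
\end{pro}

\begin{proof}
We may assume that $u$ is centered. Write $F=Pu$ and $\delta=\delta(u)$. The upper bound follows from H\"older's inequality and \eqref{mean}, since $\|F\|_q\ge\int\phi^{q-1}F\ud\tau=1-\delta$. We turn to the lower bound.

\medskip
\noindent\textbf{Step 1: discarding the low levels.} Put
\[
m(t)=\int\big[(\phi-t)_+-(|F|-t)_+\big]\ud\tau,\qquad
D(s)=\int\big[(\phi-s)^2_+-(|F|-s)^2_+\big]\ud\tau .
\]
Proposition \ref{prop:maj} says that $m\ge0$. Hence, by \eqref{layer}, for every $s\in[\frac12,1)$,
\begin{equation}\label{levels}
1-\|F\|_q\ge\frac{1-\|F\|_q^q}{q}=(q-1)\int_0^\infty t^{q-2}m(t)\ud t\ge(q-1)2^{1-q}D(s).
\end{equation}
It suffices to find one such $s$ with $D(s)\gtrsim\delta$.

\medskip
\noindent\textbf{Step 2: small $\delta$.} Let $0<h\le\frac14$. Until $h$ is fixed at the end of this step, implicit constants do not depend on it. By \eqref{dist} there is $\delta_0=\delta_0(h)\in(0,h^2]$ such that $\delta\le\delta_0$ implies $\|u-1\|_p\le h$. Assume $\delta\le\delta_0$ and set
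\[
s=1-h,\qquad\Omega=\{\phi>1-2h\},\qquad W=F-\phi=P(u-1).
\]
By \eqref{sup}, $|W|\le h$. So outside $\Omega$ both $\phi$ and $|F|$ are at most $s$. In $\Omega$ we have $F>0$ and $(F-s)_+^2\le\big((\phi-s)_++W\big)^2$. By \eqref{mean}, the spherical means of $W$ equal $-\delta\phi$. Since $(\phi-s)_+$ is radial and vanishes outside $\Omega$, we obtain
\begin{equation}\label{gainloss}
D(s)\ge2\delta\int(\phi-s)_+\,\phi\ud\tau-\int_\Omega W^2\ud\tau .
\end{equation}

The set $\{\phi>\frac12\}$, which contains $\Omega$, lies in a fixed ball $\{|\xi|\le\rho_0\}$ with $\rho_0<1$. On this ball $\omega\simeq1$, and the second $\xi$-derivatives of $J_\xi(\eta)^{1/p'}$ are bounded uniformly in $\eta$. By Lemma \ref{lem:phi} we have $|\xi|^2\lesssim h$ in $\Omega$, and
\begin{equation}\label{vol}
\tau(\{\phi>1-t\})\simeq t^{n/2}\qquad\text{for }0<t\le\tfrac12 .
\end{equation}
Both $F$ and $\phi$ are maximal at the origin, so $\nabla W(0)=0$. Also $W(0)=-\delta$, and $\|u-1\|_1\lesssim\sqrt\delta$ by \eqref{dist}. Taylor's formula and $\delta\le h^2$ now give
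\[
|W(\xi)|\lesssim\delta+\|u-1\|_1|\xi|^2\lesssim h\sqrt\delta\qquad\text{in }\Omega .
\]
On the other hand, $(\phi-s)_+\,\phi\ge h/4$ on $\{\phi>1-h/2\}$. Inserting these bounds and \eqref{vol} into \eqref{gainloss}, we find
\[
D(s)\ge\delta\,h^{n/2}\,(c_1h-c_2h^2),
\]
where $c_1,c_2>0$ depend only on $n,p,q$. Fix $h=\min\{\frac14,\frac{c_1}{2c_2}\}$, which also fixes $\delta_0$. Then $D(s)\gtrsim\delta$.

\medskip
\noindent\textbf{Step 3: $\delta>\delta_0$.} Take $s=1-\delta_0$. Then $|F|<s$ everywhere, so $D(s)=\int(\phi-s)_+^2\ud\tau$. This is a positive number independent of $u$. Since $\delta\le1$, again $D(s)\gtrsim\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}

Given $u\not\equiv0$, choose $\Psi$ and $\lambda=\pm\|u\|_{L^p(\Sp)}^{-1}$ so that $w=\lambda|\Sp|^{1/p}u_\Psi$ is centered. By \eqref{QP}, \eqref{sharp}, Proposition \ref{prop:key} and \eqref{dist},
\begin{align*}
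c_{\alpha,\beta}^p-\frac{\|Q_{\alpha,\beta}u\|^p_{L^q(\B^n)}}{\|u\|^p_{L^p(\Sp)}}
&=c_{\alpha,\beta}^p\big(1-\|Pw\|_q^p\big)\ge c_{\alpha,\beta}^p\big(1-\|Pw\|_q\big)\\
&\gtrsim\delta(w)\gtrsim\|w-1\|_p^{\max\{p,2\}}+\|w-1\|^2_{\min\{p,2\}} .
\end{align*}
Since $V$ is a constant multiple of $\mu$, this gives (1) when $p\ge2$ and (2) when $p<2$. \qed

\section{Stability for the dual operator}\label{Sec3}

\subsection{An estimate for the duality map}

When $p>2$, estimate \eqref{dist} bounds $\|u-1\|_p$ only by $\delta(u)^{1/p}$, which is too weak for Theorem \ref{Thm2}. However, the linear part of the duality map involves only the weaker norm $\|u-1\|_{q'}$.

\begin{lem}\label{lem:dual}
If $u$ is centered and $F=Pu$, then $\big\||F|^{q-2}F-\phi^{q-1}\big\|_{q'}^2\lesssim\delta(u)$.
\end{lem}

\begin{proof}
Put $r=u-1$, so that $F=\phi+Pr$. As $q>2$, the mean value theorem gives
\[
\big||F|^{q-2}F-\phi^{q-1}\big|\lesssim\phi^{q-2}|Pr|+|Pr|^{q-1}.
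\]
By Jensen's inequality, $|Pr|^{q'}\le\phi^{q'-1}P(|r|^{q'})$. Using $(q-1)q'=q$ and \eqref{mean}, we get
\[
\|\phi^{q-2}Pr\|_{q'}^{q'}\le\int\phi^{q-1}P(|r|^{q'})\ud\tau=\|r\|_{q'}^{q'} .
\]
By \eqref{sharp}, $\big\||Pr|^{q-1}\big\|_{q'}=\|Pr\|_q^{q-1}\le\|r\|_p^{q-1}$. Hence
\[
\big\||F|^{q-2}F-\phi^{q-1}\big\|_{q'}^2\lesssim\|r\|_{q'}^2+\|r\|_p^{2(q-1)} .
\]
Both terms are $\lesssim\delta(u)$ by \eqref{dist}, because $q'<\min\{p,2\}$, $2(q-1)>q>\max\{p,2\}$ and $\|r\|_p\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}

Assume $\|v\|_{L^{q'}(\B^n)}=1$ and put $g=\omega^{-1/q'}v$, so that $\|g\|_{q'}=1$. Under this isometry, $v_\Psi$ corresponds to $g\circ\Psi$ by the invariance of $\tau$, and $\tilde{\mathbf 1}$ corresponds to $|\B^n|^{1/q'}\phi^{q-1}$ by \eqref{QP}. Since $S_{\alpha,\beta}$ is the adjoint of $Q_{\alpha,\beta}$, \eqref{QP} also gives
\begin{equation}\label{dualnorm}
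1-\epsilon:=c_{\alpha,\beta}^{-1}\|S_{\alpha,\beta}v\|_{L^{p'}(\Sp)}=\max_{\|u\|_p=1}\int g\,Pu\ud\tau .
\end{equation}
Let $u$ attain the maximum. Replacing $(u,v)$ by a suitable $\pm(u_\Psi,v_\Psi)$, we may assume that $u$ is centered. Put $F=Pu$ and $G=|F|^{q-2}F$.

We have $1-\epsilon\le\|F\|_q\le1$, so Proposition \ref{prop:key} gives $\delta(u)\lesssim\epsilon$. By Lemma \ref{lem:dual}, $\|G-\phi^{q-1}\|_{q'}^2\lesssim\epsilon$. Next, $\|G\|_{q'}\le1$ and $|G|^{q'-2}G=F$, so Lemma \ref{lem:holder} with $s=q'<2$ gives
\[
\|g-G\|_{q'}^2\lesssim1-\int gF\ud\tau=\epsilon .
\]
By the triangle inequality,
\[
\big\||\B^n|^{\frac1{q'}}v-\tilde{\mathbf 1}\big\|^2_{L^{q'}(\B^n)}=|\B^n|^{\frac2{q'}}\|g-\phi^{q-1}\|_{q'}^2\lesssim\epsilon\le1-(1-\epsilon)^{q'} .
\]
The last expression is $c_{\alpha,\beta}^{-q'}$ times the left side of the inequality in Theorem \ref{Thm2}. \qed

\medskip
\noindent\textbf{Optimality of the exponents}: It is shown in \cite{FPR,YZ} that the powers of the distances cannot be lowered. We include a short verification, which is not needed above.

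Let $u=1+r$, where $r$ is even, $|r|\le1$ and $\int r\ud\mu=0$. Then $\|u\|_s=1+O(\|r\|_2^2)$ for $1<s<\infty$, and $\|Pu\|_q\ge\int\phi^{q-1}Pu\ud\tau=1$. So the deficit in Theorem \ref{Thm1} is $O(\|r\|_2^2)$.

Suppose that $b(\eta)$ is a monotone function of $\zeta\cdot\eta$ for some vector $\zeta$. Then one constant $b_0$ lies between $b(\eta)$ and $b(-\eta)$ for all $\eta$. Since $u$ is even, $\|\lambda u-b_0\|_s\le2\|\lambda u-b\|_s$. Subtracting the mean of $\lambda u-b_0$ gives
\begin{equation}\label{even}
|\lambda|\,\|r\|_s\le4\|\lambda u-b\|_s\qquad\text{for all }\lambda\in\R .
\end{equation}
Now fix $\lambda$ and $\Psi$, and let $\zeta=\Psi(0)$.

\begin{itemize}
\item \emph{The $L^p$ distance.} Take $b=J_\zeta^{1/p}$. Then $b_\Psi=1$ by \eqref{cocycle}, so $e:=\|\lambda u_\Psi-1\|_p=\|\lambda u-b\|_p$. Either $e\ge\frac12$ or $|\lambda|\ge\frac14$, so $e\gtrsim\|r\|_p$ by \eqref{even}. The choice $r=t\eta_1\eta_2$ with $t\to0^+$ excludes powers below $2$. A function $r$ with values in $\{0,\pm1\}$ and small support has $\|r\|_2^2=\|r\|_p^p$, and excludes powers below $p$.

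\item \emph{The $L^2$ distance, $p\ge2$.} Keep $b$ and take $r=t\eta_1\eta_2$. Because of the $L^p$ term, we need only consider small $e$ and $t$. Then $b$ is close in $L^p$ to a constant, and hence to $1$, as $b>0$ and $\|b\|_p=1$. So $1-\phi(\zeta)=P(b-1)(\zeta)$ is small, which forces $|\zeta|\le\frac12$ and $b\simeq1$. A change of variables and \eqref{even} give
\[
\|\lambda u_\Psi-1\|_2^2=\int(\lambda u-b)^2b^{p-2}\ud\mu\gtrsim t^2 .
\]
This excludes powers below $2$.

\item \emph{The dual distance.} With the same $r$, let $g(\xi)=\phi^{q-1}(\xi)\,u(\xi/|\xi|)$. Then $\int g\phi\ud\tau=1$ and $\|g\|_{q'}=1+O(t^2)$, so the deficit of $v=\omega^{1/q'}g$ is $O(t^2)$ by \eqref{dualnorm}. The function $\phi$ is radially nonincreasing, because $\phi(I(x',1))=(k_1*U)(x')$ is symmetric decreasing in $x'$ and $|I(x',1)|$ increases from $0$ to $1$ with $|x'|$. By \eqref{hypdist}, $\phi^{q-1}\circ\Psi^{-1}$ is therefore a monotone function of $\zeta\cdot\xi$ on each sphere about $0$. Applying \eqref{even} on these spheres and integrating gives $|\lambda|\|r\|_{q'}\le4\|\lambda\,g\circ\Psi-\phi^{q-1}\|_{q'}$. As in the first case the distance is $\gtrsim t$, which excludes powers below $2$.
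\end{itemize}

\section{Appendix: conformal invariance}

The conformal transformations of $\B^n$ are M\"obius maps. They act transitively on $\B^n$ and satisfy
\[
|\Psi\xi-\Psi\eta|^2=|\Psi'(\xi)||\Psi'(\eta)||\xi-\eta|^2,\qquad
1-|\Psi\xi|^2=|\Psi'(\xi)|(1-|\xi|^2)
\]
on the closed ball; see \cite[Chapter II]{Ahlfors}. The second identity shows that $\tau$ is invariant. Together they give
\begin{equation}\label{cocycle}
J_{\Psi\xi}(\Psi\eta)\,|\Psi'(\eta)|^N=J_\xi(\eta)
\end{equation}
and, with $\zeta=\Psi(0)$,
\begin{equation}\label{hypdist}
\frac{|\Psi^{-1}\xi|^2}{1-|\Psi^{-1}\xi|^2}=\frac{|\xi-\zeta|^2}{(1-|\xi|^2)(1-|\zeta|^2)} .
\end{equation}
The Jacobian of $\Psi$ on the sphere is $|\Psi'|^N$. Choosing $\Psi$ with $\Psi\xi=0$ in \eqref{cocycle}, we get $\int J_\xi\ud\mu=1$. For general $\Psi$,
\[
P(u_\Psi)(\xi)=\int J_{\Psi\xi}(\Psi\eta)^{1/p'}u(\Psi\eta)\,|\Psi'(\eta)|^N\ud\mu(\eta)=Pu(\Psi\xi).
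\]
This proves \eqref{cov}.

The inversion $I$ has conformal factor $|I'(x)|=2/|x+e_n|^2$. It obeys the same distance identity as $\Psi$, and $1-|Ix|^2=2x_n|I'(x)|$. Hence $\tau$ pulls back to $A(2x_n)^{-n}\ud x$, the measure $\mu$ pulls back to $U^p\ud y$, and
\[
J_{Ix}(I(y,0))\,U(y)^p=|\Sp|^{-1}\Big(\frac{2x_n}{x_n^2+|x'-y|^2}\Big)^N=k_{x_n}(x'-y)^{p'} .
\]
The isometry property of $w\mapsto\hat w$ and both formulas in \eqref{half} follow by the substitution $\eta=I(y,0)$.

\end{document}
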